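\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

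\title{\sf A dimension-free constant in Gromov's\\ volume growth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a ball of radius $R$ in a complete $n$-manifold with non-negative
Ricci curvature and scalar curvature at least $\sigma>0$ has volume at most
$C\sigma^{-1}\omega_{n-2}R^{n-2}$, where $C$ is an absolute constant.
Equivalently, the cylinder $S^2\times\R^{n-2}$ has the largest balls in this
class up to an absolute factor, in every dimension and at every radius.
This determines the dependence on the dimension of the best constant in Gromov's
volume growth problem. The analogous bound under positive intermediate curvature
holds with a constant depending only on the codimension. The proof rests on
dimension-free estimates for the $\cW$-entropy and the Fisher metric of the heat
kernel, and on a comparison of entropy with volume by optimal transport.
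\end{abstract}

\section{Introduction}
\label{sec:intro}

By Bishop's inequality, a ball of radius $R$ in a complete $n$-dimensional
Riemannian manifold with $\Ric\ge0$ has volume at most $\omega_nR^n$, where
$\omega_n$ is the volume of the unit ball in $\R^n$. In 1986, M.~Gromov
\cite{Gro} asked whether a positive lower bound of the scalar curvature lowers
the exponent by two, as it does on $S^2\times\R^{n-2}$. The question was answered
in 2026 by J.~Ge \cite{Ge}, and independently by Kong and Zhu and by Antonelli
(see the introduction of \cite{LL}): if $\Ric\ge0$ and $\Scal\ge\sigma>0$, then
\begin{equation}\label{eq:intro-Ge}
\Vol B_R(o)\le C(n)\,\sigma^{-1}R^{n-2}\qquad\text{for all $o$ and all $R>0$.}
\end{equation}
For the same question under positive intermediate curvature, see \cite{Koi}.

It remains to find the constant. On the cylinder of scalar curvature $\sigma$,
large balls have volume asymptotic to $8\pi\sigma^{-1}\omega_{n-2}R^{n-2}$.
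C.~Li and R.~Li \cite{LL} proved that this is extremal at infinity: on each
fixed manifold as above,
\begin{equation}\label{eq:intro-LL}
\varlimsup_{R\to\infty}\frac{\Vol B_R(o)}{\omega_{n-2}R^{n-2}}\le\frac{8\pi}{\sigma}.
\end{equation}
As they point out \cite[Remark~1.2]{LL}, this does not control balls of a given
radius. In particular, it gives no upper bound for the best constant in
\eqref{eq:intro-Ge}, and it has no content on closed manifolds.

In this article we determine the best constant in \eqref{eq:intro-Ge} up to an
absolute factor. Our main theorem (Theorem~\ref{thm:vol}) states that
\begin{equation}\label{eq:intro-main}
\Vol B_R(o)\le C\,\sigma^{-1}\omega_{n-2}R^{n-2}
\qquad\text{for all $n\ge2$, all $o$ and all $R>0$,}
\end{equation}
with $C$ independent of $n$. Together with Bishop's inequality, it shows that
every ball has volume at most an absolute multiple of that of the ball of the
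same radius in the cylinder (Theorem~\ref{thm:model}). Such a comparison is false
with the factor $1$ (Remark~\ref{rem:one}). More generally, positive
$(n-k)$-intermediate curvature gives a bound by a multiple of
$\omega_{n-k-1}R^{n-k-1}$, with a constant depending only on $k$. We deduce these
results from a dimension-free bound for the entropy of the heat kernel
(Theorem~\ref{thm:ent}). We do not optimize $C$, and we do not decide whether
\eqref{eq:intro-main} holds with $C=8\pi$.

The overall plan of the proof is that of Ge \cite{Ge}; see also
\cite[Section~2]{LL}. One regards the heat kernel $p_t(x,\cdot)$ as a family of
probability densities indexed by $x$, and considers the difference $q$ between
the Riemannian metric and the normalized Fisher metric of this family. The trace
of $q$ is the rate at which the entropy falls behind its Euclidean value. For
Ricci flows this relation is due to Bamler \cite{Bam}, and the tensor $q$ is
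studied by Chow and Koirala \cite{CK}. An integral formula of Bochner type
prevents a single almost parallel direction from carrying all of the scalar
curvature. Hence two eigenvalues of $q$ must approach $1$, and two dimensions
are lost.

There are three places where this plan loses factors depending on $n$, and our
contribution is to remove the loss in each. First, the integral formula involves
a divergence, and in general $|\dv q|$ is bounded only by $\sqrt n\,|\nabla q|$.
We express $\dv q$ through the density of L.~Ni's $\cW$-entropy \cite{Ni}, and we
prove a dimension-free $L\log L$ estimate for that density
(Proposition~\ref{prop:budget}). Second, integration by parts against the heat
kernel produces $\nabla\log p_t$, whose typical length is $\sqrt{n/(2t)}$. We show
that its component in the directions where $q$ is large obeys a dimension-free
bound (Lemma~\ref{lem:align}). Third, passing from entropy to volume through
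Gaussian bounds for $p_t$ brings in their dimensional constants. We use instead
the evolution variational inequality of Erbar, Kuwada and Sturm \cite{EKS}
(Lemma~\ref{lem:moment}). In each of the three steps we combine inequalities
which are equalities on $\R^n$, so that the terms of order $n$ cancel exactly.

The article is organized as follows. Section~\ref{sec:frame} fixes the notation
and states the known results that we use. Section~\ref{sec:fisher} contains the
estimates for the $\cW$-entropy and the Fisher metric, which need only
$\Ric\ge0$. The entropy bound is proved in Section~\ref{sec:ent} and the volume
bound in Section~\ref{sec:vol}. Consequences and optimality are discussed in
Section~\ref{sec:related}.

\section{Framework}
\label{sec:frame}

Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary,
of dimension $n\ge2$, with $\Ric\ge0$. It may be compact. We write $\d x$ for the
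volume measure and put $\omega_0=1$. Tensors carry the Hilbert--Schmidt norm, and
symmetric $2$-tensors are identified with endomorphisms. We set
$\Box=\partial_t-\Delta$, where $\Delta=\tr\nabla^2$ also on tensors.

For a subspace $V\subset T_xM$ with orthonormal basis $e_1,\dots,e_k$, let
$\Scal(V)=\sum_{i\ne j}\sec(e_i,e_j)$, the sum being over ordered pairs.

\begin{Defn}
Let $1\le k\le n-1$ and $\sigma>0$. We say that $M$ satisfies
$\mathsf S(k,\sigma)$ if $\Scal(x)-\Scal(V)\ge\sigma$ for every $x\in M$ and every
$k$-dimensional subspace $V\subset T_xM$.
\end{Defn}

Thus $\mathsf S(1,\sigma)$ means $\Scal\ge\sigma$. In general, $\Scal-\Scal(V)$ is
twice the $(n-k)$-intermediate curvature of Brendle, Hirsch and Johne \cite{BHJ}.
The letter $C$ denotes positive constants which may change from line to line.
\emph{They are absolute in Section~\ref{sec:fisher}, and depend only on $k$
afterwards.}

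Let $p=p_t(x,y)$ be the heat kernel, $P_t$ the heat semigroup and $\ell=\log p$.
Recall that $P_t1=1$. Spatial derivatives act on $x$ unless they carry the
subscript $y$. With $d=d(x,y)$ and $\varepsilon\in(0,1)$, we have
\begin{gather}
\frac{c_{n,\varepsilon}^{-1}}{\Vol B_{\sqrt t}(x)}\,\e^{-d^2/((4-\varepsilon)t)}
\le p\le
\frac{c_{n,\varepsilon}}{\Vol B_{\sqrt t}(x)}\,\e^{-d^2/((4+\varepsilon)t)},
\label{eq:gauss}\\
\sqrt t\,|\nabla\ell|+t\,|\partial_t\ell|\le c_n\big(1+d/\sqrt t\big)^3
\label{eq:poly}
\end{gather}
(see \cite{LY}, \cite{Kot} and \cite[Lemma~2.2]{LL}). By \eqref{eq:gauss} and
interior parabolic estimates, each derivative of $\ell$ in $(x,t)$ is
$O(\e^{\varepsilon d^2})$ as $y\to\infty$ for every $\varepsilon>0$, locally
uniformly in $(x,t)$. These bounds serve only to justify limits, differentiation
under the integral and integration by parts. Their constants never enter our
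estimates.

We often use the following comparison principle. If $U\ge0$ is smooth on
$M\times[s,T]$ and $\Box U\ge u$ for a continuous $u\ge0$, then
\begin{equation}\label{eq:super}
U_T\ge P_{T-s}U_s+\int_s^TP_{T-t}u_t\,\d t .
\end{equation}
It follows from the maximum principle on the members of an exhaustion of $M$ and
monotone convergence of their Dirichlet heat kernels. No growth condition is
needed.

For fixed $(x,t)$, we denote by $\E$ and $\Var$ the mean and the variance with
respect to $p_t(x,y)\,\d y$. For a function $\varphi$ of $y$ we then have
$\d P_t\varphi=\E[\varphi\,\d\ell]$ and
$\Delta P_t\varphi=\E[\varphi\,\partial_t\ell]$. The Bakry--Ledoux gradient
estimate \cite{BL} reads
\[
|\nabla P_t\varphi|^2+\frac{2t}{n}(\Delta P_t\varphi)^2\le P_t|\nabla\varphi|^2 .
\]
In the identity $\Var(\varphi)=2\int_0^tP_s|\nabla P_{t-s}\varphi|^2\,\d s$, we can
apply it either to $P_s$ or, with Jensen's inequality, to $P_{t-s}$. This gives
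\begin{equation}\label{eq:poinc}
2t\,\big|\E[\varphi\,\d\ell]\big|^2+\frac2n\big(\E[\varphi\,t\partial_t\ell]\big)^2
\le\Var(\varphi)\le
2t\,\E|\nabla_y\varphi|^2-\frac2n\big(\E[\varphi\,t\partial_t\ell]\big)^2 .
\end{equation}
By approximation, \eqref{eq:poinc} holds for all smooth $\varphi$ with
$\E[\varphi^2]<\infty$. If moreover $\varphi\ge1$, the reverse logarithmic Sobolev
inequality \cite[Section~5.5]{BGL} gives
\begin{equation}\label{eq:rlsi}
t\,\big|\E[\varphi\,\d\ell]\big|^2\le\E[\varphi]\;\E[\varphi\log\varphi].
\end{equation}

Let $W_2$ be the $L^2$-Wasserstein distance, and let
$\Ent(\mu)=\int\rho\log\rho\,\d x$ for $\mu=\rho\,\d x$. The heat flow satisfies
the $(0,n)$-evolution variational inequality \cite[Theorem~3.17]{EKS}. We need it
for $\mu_t=p_t(o,x)\,\d x$ and $\mu_0=\delta_o$. If $\mu$ is a probability measure
with finite second moment and finite entropy, then $W_2(\mu_t,\mu)^2$ is
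continuous on $[0,\infty)$, locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{eq:evi}
\frac{\d}{\d t}W_2(\mu_t,\mu)^2\le
2n\left(1-\exp\frac{\Ent(\mu_t)-\Ent(\mu)}{n}\right)\quad\text{for a.e.~$t$.}
\end{equation}

Next we recall a weighted form of a classical integral formula (cf.~\cite{Wal}).
Let $\phi$ be a smooth function, and let $A$ be a smooth compactly supported
symmetric $2$-tensor with eigenvalues $\alpha_i$ and orthonormal eigenvectors
$e_i$. Integrating by parts twice and commuting derivatives in between, we obtain
\[
\int\sum_{i<l}\sec(e_i,e_l)(\alpha_i-\alpha_l)^2\,\e^\phi\d x
=\int\Big(|\dv A+A\nabla\phi|^2-\nabla_iA_{jl}\nabla_jA_{il}
+\langle\nabla^2\phi,A^2\rangle\Big)\e^\phi\d x .
\]
For the orthogonal projection $\Pi$ onto the span of $e_1,\dots,e_j$, put
$K(\Pi)=\sum_{i\le j<l}\sec(e_i,e_l)$. Suppose that $\Pi$ is a smooth field of
such projections on an open set, and that $\eta$ is a Lipschitz function with
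compact support in that set. Taking $A=\eta\Pi$ and approximating $\eta$ by smooth
functions, we get
\begin{equation}\label{eq:wal}
\int\eta^2K(\Pi)\,\e^\phi\d x\le
\int\Big(|\dv(\eta\Pi)+\eta\Pi\nabla\phi|^2+|\nabla(\eta\Pi)|^2
+\eta^2\langle\nabla^2\phi,\Pi\rangle\Big)\e^\phi\d x .
\end{equation}

We close this section by defining the quantities to be studied. Apart from the
Fisher information $I$, all of them vanish on $\R^n$.

\begin{Defn}
As functions of $(x,y,t)$, let
\[
H=g+2t\nabla^2\ell,\qquad a=\tr H,\qquad
b=\ell+t\partial_t\ell+\frac n2\log(4\pi\e t),\qquad h=b+\frac a2 .
\]
As functions of $(x,t)$, let
\begin{gather*}
q=\E[H]=g-2t\,\E[\d\ell\otimes\d\ell],\qquad z=\tr q=\E[a],\\
\cN=\E[b]=\E[\ell]+\frac n2\log(4\pi\e t),\qquad \cW=\E[h]=\cN+\frac z2,\\
I=\E|\nabla_y\ell|^2,\qquad \bar z=n-2tI .
\end{gather*}
\end{Defn}

The equalities here follow by differentiating $\int p\,\d y=1$. We display the
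time as a subscript when needed. Up to sign, $\cN$ is the pointed Nash entropy and
$h$ is the density of the $\cW$-entropy of \cite{Ni}. In $\cW$, however, the
derivatives are taken in $x$ and the integral in $y$.

\section{Estimates for the $\cW$-entropy and the Fisher metric}
\label{sec:fisher}

This section leads to Proposition~\ref{prop:budget}, which controls all the terms
that will appear on the right hand side of \eqref{eq:wal}. We start from
differential identities. The evolution equations among them are known in closely
related forms \cite{LY,Ni,Bam,Ge,CK}.

\begin{Lem}\label{lem:evol}
Let $\kappa=|H|^2+4t^2\Ric(\nabla\ell,\nabla\ell)$ and $\cE=\E[\kappa]$. Then
$0\le q\le g$, and
\begin{gather}
\Box(tpa)=p\kappa,\qquad \Box(pb)=\frac{pa}{2t},\qquad
\Box(tpb)=ph,\qquad \Box(ph)=\frac{p\kappa}{2t},\label{eq:ev1}\\
\Box\cN=\frac z{2t},\qquad \Box(t\cN)=\cW,\qquad \Box\cW=\frac{\cE}{2t},
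\label{eq:ev2}\\
\cE\ge|q|^2+2t\langle\Ric,g-q\rangle,\label{eq:E}\\
\Box\big(t(2z-|q|^2)\big)\ge2t|\nabla q|^2,\label{eq:ev3}\\
\dv q=\d\cW-\E[h\,\d\ell].\label{eq:div}
\end{gather}
\end{Lem}

\begin{proof}
Clearly $q\le g$. The first inequality in \eqref{eq:poinc}, applied to
$\varphi=\d\ell(v)$ with $v\in T_xM$, gives $q\ge0$.

For any tensor $u$ we have $\Box(pu)=p\,\cL u$, where
$\cL=\Box-2\nabla_{\nabla\ell}$. From $\partial_t\ell=\Delta\ell+|\nabla\ell|^2$ and
the Bochner formula,
\[
\cL\ell=-|\nabla\ell|^2,\qquad \cL\,\partial_t\ell=0,\qquad
\cL\,\d\ell=-\Ric(\nabla\ell,\cdot).
\]
Since $ta=nt+2t^2(\partial_t\ell-|\nabla\ell|^2)$, these give $\cL(ta)=\kappa$ and
$\cL b=a/(2t)$, and \eqref{eq:ev1} follows. Integration in $y$ yields
\eqref{eq:ev2}, and Jensen's inequality yields \eqref{eq:E}.

Write $Q=g-q$. The formula for $\cL\,\d\ell$ also gives
\[
\Box(tq)=\Theta:=\E[H^2]+t(\Ric Q+Q\Ric).
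\]
We have $\langle Q,\Theta\rangle\ge0$, because $Q\ge0$ and $\tr(Q\Ric Q)\ge0$.
Using $t\,\Box q=\Theta-q$, we find
\[
\Box\big(t\tr(2q-q^2)\big)
=\tr(2q-q^2)+2\langle Q,\Theta-q\rangle+2t|\nabla q|^2
=|q|^2+2\langle Q,\Theta\rangle+2t|\nabla q|^2 ,
\]
which proves \eqref{eq:ev3}. Finally,
\[
\dv(p\,\d\ell\otimes\d\ell)-\tfrac12\,\d(p|\nabla\ell|^2)
=p\big(\partial_t\ell-\tfrac12|\nabla\ell|^2\big)\d\ell ,
\]
and $2t\partial_t\ell-t|\nabla\ell|^2$ differs from $h-\ell$ by a function of $t$
alone. As $\E[\d\ell]=0$ and $\E[\ell\,\d\ell]=\d\cN$, we obtain
$\dv q-\frac12\d z=\d\cN-\E[h\,\d\ell]$. This is \eqref{eq:div}.
\end{proof}

The next lemma collects positivity and monotonicity properties. The inequality
$a\ge0$ is that of Li and Yau \cite{LY}, and $h\ge0$ is due to Ni \cite{Ni}. The
monotonicity of $t\bar z_t$ in (ii) holds on all $\mathsf{RCD}(0,N)$ spaces
\cite[Proposition~3.2]{KL}. We include a proof because we also need the remainder
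term.

\begin{Lem}\label{lem:pos}
\begin{enumerate}
\item[\rm(i)] The functions $a$, $b$, $h$, $\cN$, $\cW$ and $\bar z$ are
non-negative.
\item[\rm(ii)] For $o\in M$ and $0<s<T$,
\[
T\bar z_T(o)\ge s\bar z_s(o)+\int_s^T\!\!\int_M|H(x,o,t)|^2p_t(x,o)\,\d x\,\d t .
\]
\item[\rm(iii)] $\partial_t\cN=\bar z/(2t)$, $\ \bar z_t\le4\cN_{2t}$ and
$P_s\cN_t\le\cN_{s+t}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The Li--Yau inequality says $a\ge0$. Integration by parts gives
$\bar z_t(o)=\int(pa)(x,o,t)\,\d x$, so $\bar z\ge0$. The Cheeger--Yau bound
$p\ge(4\pi t)^{-n/2}\e^{-d^2/(4t)}$ \cite{CY} and the bound $\E[d^2]\le2nt$, which
comes from Laplacian comparison, give $\cN\ge0$.

It remains to show $b\ge0$. Fix $x,y,t$ and let $0<\varepsilon<t/2$. The function
$(pb)(\cdot,y,\cdot)$ is a bounded supersolution on $M\times[\varepsilon,t]$.
Applying \eqref{eq:super} to it, after adding a constant, we get
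\[
(pb)(x,y,t)\ge\int_Mp_{t-\varepsilon}(x,x')\,(pb)(x',y,\varepsilon)\,\d x' .
\]
By \eqref{eq:gauss} and \eqref{eq:poly}, $p_{t-\varepsilon}(x,\cdot)$ is Lipschitz
and $|b(x',y,\varepsilon)|\le c\,(1+d(x',y)/\sqrt\varepsilon)^3$, with constants
independent of $\varepsilon$. Since $b$ is symmetric in its space variables, the
right hand side equals
$p_{t-\varepsilon}(x,y)\cN_\varepsilon(y)+O(\sqrt\varepsilon)$. Now let
$\varepsilon\downarrow0$.

(ii) Apply \eqref{eq:super} to $U=(tpa)(\cdot,o,\cdot)$ and $u=p|H|^2$, and
integrate over $M$.

(iii) The first identity follows from $\partial_t\E[\ell]=-I$. Together with (ii),
it gives
$\cN_{2t}\ge\int_t^{2t}t\bar z_t/(2\tau^2)\,\d\tau=\bar z_t/4$. The last
inequality is \eqref{eq:super} for $U=\cN$.
\end{proof}

On $\R^n$, each of $\ell$ and $t\partial_t\ell$ has variance $n/2$, while their sum
is constant in $y$. This cancellation persists in general.

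\begin{Lem}\label{lem:var}
$\E[b^2]\le\cN^2+\bar z$.
\end{Lem}

\begin{proof}
Let $\theta=t\partial_t\ell$. Then $\E[\theta]=0$ and $\E[\ell\theta]=-tI$. The
first inequality in \eqref{eq:poinc} with $\varphi=\theta$ gives
$\E[\theta^2]\le n/2$. The second one with $\varphi=\ell$ gives
$\Var(\ell)\le2tI-\frac2n(tI)^2\le n/2$. Hence
$\Var(b)=\Var(\ell+\theta)\le n-2tI=\bar z$.
\end{proof}

We next show that the logarithmic gradient of a heat kernel lies almost entirely
in the directions where $q$ is small.

\begin{Lem}\label{lem:align}
Let $o\in M$, $r,t>0$, $T=r+t$ and $\phi=\log p_r(o,\cdot)$. Then
\[
r^2\int_Mq_t(\nabla\phi,\nabla\phi)\,\e^\phi\d x
\le r\,P_rz_t(o)+\frac T2\,\bar z_T(o).
\]
\end{Lem}

\begin{proof}
Let $\psi=\log p_T(o,\cdot)$. For each $x$, consider the function
$u_x(y)=T\psi(y)-t\ell(x,y,t)$ and the covector
\[
v(x)=\E[u_x\,\d\ell]=T\,\d P_t\psi-t\,\d\cN_t .
\]
For $X\in T_xM$, the Cauchy--Schwarz inequality and \eqref{eq:poinc} give
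\[
v(X)^2\le\E[\d\ell(X)^2]\,\Var(u_x)\le(g-q_t)(X,X)\;\E|\nabla_yu_x|^2 .
\]
Thus $2v(X)\le(g-q_t)(X,X)+\E|\nabla_yu_x|^2$. With $X=r\nabla\phi$ this becomes
\begin{equation}\label{eq:align}
r^2q_t(\nabla\phi,\nabla\phi)\le
r^2|\nabla\phi|^2-2r\,v(\nabla\phi)+\E|\nabla_yu_x|^2 .
\end{equation}
We integrate the three terms on the right against $\e^\phi\d x$. All functions in
the resulting expressions are evaluated at $o$.

The first term gives $r^2I_r\le rn/2$. For the second, the semigroup property
gives
\[
P_r\Delta P_t\psi=\int\psi\,\partial_Tp_T(o,\cdot)=-I_T ,
\]
while $\Delta\cN_t=(\bar z_t-z_t)/(2t)$ by \eqref{eq:ev2} and
Lemma~\ref{lem:pos}~(iii). Integrating by parts, we get
\[
-2r\int v(\nabla\phi)\,\e^\phi\d x
=2r\big(TP_r\Delta P_t\psi-tP_r\Delta\cN_t\big)
=r\big(-n+\bar z_T-P_r\bar z_t+P_rz_t\big).
\]
For the third, we expand the square and use
$\int\nabla_yp_t(x,y)\,\e^{\phi(x)}\d x=\nabla_yp_T(o,y)$ in the cross term:
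\[
\int\E|\nabla_yu_x|^2\,\e^\phi\d x=(T^2-2tT)I_T+t^2P_rI_t
=\frac{rn}2-\frac{r-t}2\,\bar z_T-\frac t2\,P_r\bar z_t .
\]
In the sum of the three, the terms containing $n$ cancel. Dropping the terms with
$P_r\bar z_t\ge0$, we obtain the assertion.
\end{proof}

For $o\in M$ and $0<t\le r$, we put
\begin{equation}\label{eq:F}
F(t,r)=P_{r-t}\cW_t(o).
\end{equation}
By \eqref{eq:super} and \eqref{eq:ev2}, $F(t,r)$ is finite, non-negative and
non-decreasing in $t$, and
\begin{equation}\label{eq:Fprop}
F(t,r)-F(s,r)\ge\int_s^tP_{r-\tau}\cE_\tau(o)\,\frac{\d\tau}{2\tau}
\quad(s<t),\qquad
r\,\cN_r(o)\ge\int_0^rF(t,r)\,\d t .
\end{equation}

\begin{Prop}\label{prop:budget}
Let $o\in M$, $L=1+\cN_8(o)$ and $\phi(x,t)=\log p_{4-t}(o,x)$. Let $\PP$ be the
probability measure $\e^\phi\d x\,\d t$ on $M\times[1,2]$. Then
\begin{equation}\label{eq:bud1}
\int\Big(\cW+\cE+|\nabla q|^2+q(\nabla\phi,\nabla\phi)
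+|g+2(4-t)\nabla^2\phi|^2\Big)\d\PP\le CL .
\end{equation}
Moreover, for every $\Lambda\ge L$,
\begin{equation}\label{eq:bud2}
\int_{\{\cW\le\Lambda\}}\big(|\nabla\cW|^2+|\dv q|^2\big)\,\d\PP\le C\Lambda^3 .
\end{equation}
\end{Prop}

\begin{proof}
Write $F(t)=F(t,4)$. Since $\cN$ is non-decreasing in time, \eqref{eq:Fprop} gives
$F(2)\le2\cN_4(o)\le2L$. Therefore $\int\cW\,\d\PP\le2L$ and
$\int\cE\,\d\PP\le8L$. Next, $0\le2z-|q|^2\le4\cW$, so \eqref{eq:ev3} and
\eqref{eq:super} give $2\int|\nabla q|^2\,\d\PP\le8F(2)$. By
Lemma~\ref{lem:pos}~(iii),
\begin{equation}\label{eq:zbar}
\bar z_4(o)\le4L,\qquad
\int\bar z\,\d\PP\le4\int_1^2P_{4-t}\cN_{2t}(o)\,\d t\le4\cN_6(o)\le4L .
\end{equation}
The last two terms of \eqref{eq:bud1} are now bounded by Lemma~\ref{lem:align} and
Lemma~\ref{lem:pos}~(ii) respectively, both with $T=4$.

We turn to \eqref{eq:bud2}. Since
$\Box\log(1+\cW)\ge|\nabla\cW|^2/(1+\cW)^2$, the comparison \eqref{eq:super} gives
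\[
\int_{\{\cW\le\Lambda\}}|\nabla\cW|^2\,\d\PP\le(1+\Lambda)^2F(2)\le C\Lambda^3 .
\]
For $t\ge1$, \eqref{eq:rlsi} with $\varphi=1+h(x,\cdot,t)$ gives
\[
\big|\E[h\,\d\ell]\big|^2\le(1+\cW)\,\E[(1+h)\log(1+h)] .
\]
In view of \eqref{eq:div}, it thus suffices to prove
\begin{equation}\label{eq:LlogL}
\int_{\{\cW\le\Lambda\}}\E[(1+h)\log(1+h)]\,\d\PP\le C\Lambda^2 .
\end{equation}

To this end we split $h$ into a part which is small in $L^1$ and a part which is
bounded in $L^2$. For $0<\rho\le1/2$ and $t\in[1,2]$, define $h^\rho\ge0$ by
\[
(ph^\rho)(\cdot,y,t)=P_\rho\big[(ph)(\cdot,y,t-\rho)\big].
\]
Since $ph$ is a non-negative supersolution, for $t-\rho\le\tau\le t$ we have
\[
(ph^\rho)_t\le P_{t-\tau}(ph)_\tau\le(ph)_t .
\]
Applying \eqref{eq:super} to $\Box(tpb)=ph$ on $[t-\rho,t]$, we conclude that
\[
h^\rho\le h\qquad\text{and}\qquad \rho\,h^\rho\le tb\le2b .
\]
On the other hand, $\E[h^\rho]=P_\rho\cW_{t-\rho}$ by Tonelli's theorem, and hence
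\[
\int\E[h-h^\rho]\,\d\PP=\int_1^2\big(F(t)-F(t-\rho)\big)\d t\le\rho F(2)\le2L\rho .
\]
Given $w\ge1$, choose $\rho=w^{-1/3}/2$. Then
\[
(h-w)_+\le(h-h^\rho)+\frac{(h^\rho)^2}{w}\le(h-h^\rho)+16\,w^{-1/3}b^2 .
\]
On $\{\cW\le\Lambda\}$, Lemma~\ref{lem:var} gives $\E[b^2]\le\Lambda^2+\bar z$.
With \eqref{eq:zbar} we obtain
\[
\int_{\{\cW\le\Lambda\}}\E[(h-w)_+]\,\d\PP\le C\Lambda^2w^{-1/3}.
\]
This implies \eqref{eq:LlogL}, because
\[
(1+h)\log(1+h)=h+\int_0^\infty\frac{(h-w)_+}{1+w}\,\d w
\le2h+\int_1^\infty(h-w)_+\,\frac{\d w}{w}. \qedhere
\]
\end{proof}

\section{Growth of the entropy}
\label{sec:ent}

From now on we set $\alpha=(k+1)/2$, so that $\alpha=1$ in the case of scalar
curvature. This section is devoted to the following theorem.

\begin{Thm}\label{thm:ent}
Suppose that $M$ satisfies $\Ric\ge0$ and $\mathsf S(k,\sigma)$. Then
\[
\cN_t(o)\ge\alpha\log(\sigma t)-C\qquad\text{for all $o\in M$ and $t>0$,}
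\]
where $C$ depends only on $k$.
\end{Thm}

We first put the curvature condition in a form suited to \eqref{eq:wal}. For
$k=1$, the lemma is just the identity $\Scal=\langle\Ric,g-\Pi\rangle+K(\Pi)$,
valid for projections of rank at most one.

\begin{Lem}\label{lem:alg}
Assume $\mathsf S(k,\sigma)$ and let $0\le j\le k$. There is a constant
$\gamma\in[0,1]$ such that, at every point, every orthogonal projection $\Pi$ of
rank $j$ satisfies
\[
\sigma\le\langle\Ric,g-\Pi\rangle+\gamma K(\Pi).
\]
In particular, $\Scal\ge\sigma$.
\end{Lem}

\begin{proof}
Note that $\Scal(\ker\Pi)=\langle\Ric,g-\Pi\rangle-K(\Pi)$. For $j=k$, the
assertion with $\gamma=1$ is therefore the definition of $\mathsf S(k,\sigma)$.
Let $j<k$ and fix an orthonormal basis of $\ker\Pi$. Let $V$ be spanned by the
image of $\Pi$ and by $k-j$ of these basis vectors, selected uniformly at random.
Let $\gamma'$ be the probability that a given basis vector is not selected, and
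$\gamma$ the probability that neither of two given ones is selected. Averaging
$\Scal-\Scal(V)\ge\sigma$, we get
\[
\sigma\le2\gamma'K(\Pi)+(2\gamma'-\gamma)\Scal(\ker\Pi)
=(2\gamma'-\gamma)\langle\Ric,g-\Pi\rangle+\gamma K(\Pi).
\]
The number $2\gamma'-\gamma$ is a probability, and $\Ric\ge0$. The assertion
follows.
\end{proof}

The main step is an estimate for the increment of $\cW$ over one dyadic time
interval.

\begin{Prop}\label{prop:step}
Assume $\mathsf S(k,\sigma)$. Then, for every $s>0$, at every point of $M$,
\[
P_{2s}\cW_{2s}-P_{3s}\cW_s\ge\alpha\log2-C(\sigma s)^{-1/7}(1+\cN_{8s}).
\]
\end{Prop}

\begin{proof}
Replacing $g$ by $g/s$, we may assume $s=1$. Fix $o\in M$, let $L$, $\phi$ and
$\PP$ be as in Proposition~\ref{prop:budget}, and put $\delta=\sigma^{-1/7}$. The
left hand side is non-negative, so we may assume $L\le1/\delta$. In particular,
$\delta\le1$.

Let $1\ge\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $q$. They are
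locally Lipschitz, with $|\nabla\lambda_i|\le|\nabla q|$ almost everywhere. By
\eqref{eq:E},
\[
\cE\ge(k+1)\lambda_{k+1}^2\ge2\alpha-4\alpha(1-\lambda_{k+1}).
\]
Hence, by \eqref{eq:Fprop}, it is enough to show
\begin{equation}\label{eq:goal}
\int(1-\lambda_{k+1})\,\d\PP\le CL\delta .
\end{equation}
Let $\chi(u)=\min\{1,(u-1)_+\}$. For $1\le j\le k$, define
\[
\eta_j=\chi\Big(\frac{\lambda_j-\lambda_{j+1}}{\delta}\Big)
\big(1-\chi(\delta\cW)\big).
\]
If $\lambda_1>1-\delta$ and the first $k$ gaps are less than $2\delta$, then
$\lambda_{k+1}>1-(2k+1)\delta$. If the $j$-th gap is at least $2\delta$ and
$\cW\le1/\delta$, then $\eta_j=1$. Consequently,
\begin{equation}\label{eq:cover}
1-\lambda_{k+1}\le(2k+1)\delta+\delta\cW+\mathbf 1_{\{\lambda_1\le1-\delta\}}
+\sum_{j=1}^k\eta_j^2 .
\end{equation}
The first two terms have integral at most $CL\delta$. By \eqref{eq:E} and
\eqref{eq:bud1},
\begin{equation}\label{eq:RicQ}
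\int\langle\Ric,g-q\rangle\,\d\PP\le CL\le C\delta^{-1}.
\end{equation}
On $\{\lambda_1\le1-\delta\}$ the integrand is at least
$\delta\sigma=\delta^{-6}$, so this set has measure at most $C\delta$. It remains
to show that $\int\eta_j^2\,\d\PP\le C\delta$ for each $j$.

Fix $j$. The function $\eta=\eta_j$ is supported in the closed set
\[
\Omega=\{\lambda_j-\lambda_{j+1}\ge\delta,\ \cW\le2/\delta\}.
\]
On the open set $\{\lambda_j>\lambda_{j+1}\}\supset\Omega$, the spectral
projection $\Pi$ of $q$ for $\lambda_1,\dots,\lambda_j$ is smooth. On $\Omega$ we
have
\begin{equation}\label{eq:Omega}
\delta\,\Pi\le q,\qquad \delta(g-\Pi)\le g-q,\qquad
|q|^2\le z\le2\cW\le4/\delta .
\end{equation}
At a point of $\Omega$, take an orthonormal eigenbasis of $q$. Differentiating
$\Pi^2=\Pi$ and $q\Pi=\Pi q$, we see that the diagonal blocks of $\nabla\Pi$ vanish
and that
\[
\nabla\Pi_{il}=\frac{\nabla q_{il}}{\lambda_i-\lambda_l}\qquad(i\le j<l).
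\]
Thus $|\nabla\Pi|\le|\nabla q|/\delta$. For $l>j$, the component $(\dv\Pi)_l$ is a
sum of only $j$ terms, so
$\sum_{l>j}(\dv\Pi)_l^2\le j|\nabla\Pi|^2$. For $i\le j$, we write
\[
(\dv\Pi)_i=\sum_{l>j}\frac{\nabla_lq_{il}}{\lambda_i-\lambda_l}
=\frac1{\lambda_i}\Big((\dv q)_i-\sum_{l\le j}\nabla_lq_{il}
+\sum_{l>j}\frac{\lambda_l\,\nabla_lq_{il}}{\lambda_i-\lambda_l}\Big).
\]
Here $\lambda_i\ge\delta$. The Cauchy--Schwarz inequality and \eqref{eq:Omega} give
\[
|\dv\Pi|^2\le C\big(\delta^{-2}|\dv q|^2+\delta^{-5}|\nabla q|^2\big)
\quad\text{on $\Omega$.}
\]
Almost everywhere on $\Omega$ we also have
\begin{gather*}
|\nabla\eta|\le2\delta^{-1}|\nabla q|+\delta|\nabla\cW|,\qquad
|\Pi\nabla\phi|^2\le\delta^{-1}q(\nabla\phi,\nabla\phi),\\
\langle\nabla^2\phi,\Pi\rangle\le\sqrt j\,|g+2(4-t)\nabla^2\phi| .
\end{gather*}
Proposition~\ref{prop:budget} with $\Lambda=2/\delta$ therefore yields
\begin{equation}\label{eq:energy}
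\int_\Omega\Big(|\nabla\eta|^2+|\nabla\Pi|^2+|\dv\Pi|^2+|\Pi\nabla\phi|^2
+\langle\nabla^2\phi,\Pi\rangle_+\Big)\d\PP\le C\delta^{-6}.
\end{equation}

Let $\zeta:M\to[0,1]$ be $1$-Lipschitz with compact support. We apply
\eqref{eq:wal} to $\zeta\eta$ at each time and integrate over $t\in[1,2]$. By
\eqref{eq:energy},
\[
\int\zeta^2\eta^2K(\Pi)\,\d\PP\le C\delta^{-6}.
\]
Lemma~\ref{lem:alg}, \eqref{eq:Omega} and \eqref{eq:RicQ} now give
\[
\sigma\int\zeta^2\eta^2\,\d\PP\le
\frac1\delta\int\langle\Ric,g-q\rangle\,\d\PP
+\gamma\int\zeta^2\eta^2K(\Pi)\,\d\PP\le C\delta^{-6}.
\]
Letting $\zeta\uparrow1$ and recalling $\sigma=\delta^{-7}$, we obtain
$\int\eta^2\,\d\PP\le C\delta$. Hence \eqref{eq:goal} follows from
\eqref{eq:cover}.
\end{proof}

The error term in Proposition~\ref{prop:step} involves the entropy at a later
time. We control it by starting the iteration at the last scale at which the
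entropy is large.

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
By scaling we may assume $\sigma=1$. Fix $o\in M$ and let $F$ be as in
\eqref{eq:F}. We apply $P_{r-4s}$ to the inequality of
Proposition~\ref{prop:step} and use $\cN\le\cW$. This gives
\begin{equation}\label{eq:rec}
F(2s,r)-F(s,r)\ge\alpha\log2-Cs^{-1/7}\big(1+F(8s,r+4s)\big)\qquad(r\ge4s).
\end{equation}
Let $T\ge2$, and call $s$ dyadic if $s\in\{1,2,4,\dots\}$. Let $s_0$ be the largest
dyadic number not exceeding $T/2$ for which there is $r_0\in[T,T+s_0]$ with
\[
F(s_0,r_0)\ge2\alpha\log s_0 .
\]
It exists because $1$ has this property. We fix such an $r_0$.

Let $s$ be dyadic with $s_0\le s\le T/16$. Then $s_0<8s\le T/2$ and
$r_0+4s\in[T,T+8s]$. By the maximality of $s_0$, we have
$F(8s,r_0+4s)\le2\alpha\log(8s)$. Since the sum of $s^{-1/7}\log(8s)$ over all
dyadic $s$ is finite, \eqref{eq:rec} yields
\[
F(s,r_0)\ge\alpha(\log s_0+\log s)-C
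\]
for every dyadic $s$ with $s_0\le s\le\max\{s_0,T/8\}$. As $r_0\le3T/2$, for each
$t\in[s_0,r_0]$ there is such an $s$ in $[t/24,t]$. The monotonicity of $F$ gives
\[
F(t,r_0)\ge\alpha(\log s_0+\log t)-C\qquad(s_0\le t\le r_0).
\]
We insert this in the second inequality of \eqref{eq:Fprop}. Since
$1\le s_0\le r_0/2$,
\[
\cN_{2T}(o)\ge\cN_{r_0}(o)\ge\frac1{r_0}\int_{s_0}^{r_0}F(t,r_0)\,\d t
\ge\alpha\Big(1-\frac{2s_0}{r_0}\Big)\log s_0+\alpha\log r_0-C
\ge\alpha\log T-C .
\]
This proves the theorem for $t\ge4$. For $t<4$ it follows from $\cN\ge0$.
\end{proof}

\section{Volume of balls}
\label{sec:vol}

We can now prove the main result.

\begin{Thm}\label{thm:vol}
For each $k\ge1$ there is a constant $C_k$ with the following property. Let
$n\ge k+1$, and let $M$ be a complete $n$-dimensional Riemannian manifold
satisfying $\Ric\ge0$ and $\mathsf S(k,\sigma)$. Then
\[
\Vol B_R(o)\le C_k\,\sigma^{-(k+1)/2}\,\omega_{n-k-1}R^{n-k-1}
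\qquad\text{for all $o\in M$ and $R>0$.}
\]
In particular, $\Ric\ge0$ and $\Scal\ge\sigma>0$ imply \eqref{eq:intro-main} with
the absolute constant $C_1$.
\end{Thm}

The link with Theorem~\ref{thm:ent} is the following lemma, which needs only
$\Ric\ge0$. On $\R^n$ it reduces to the fact that Gaussian measures minimize
$\Ent$ among measures with a given second moment.

\begin{Lem}\label{lem:moment}
Let $o\in M$, and let $\mu$ be a probability measure with finite entropy and
$\int d(o,x)^2\,\mu(\d x)=2nT<\infty$. Then
\[
\Ent(\mu)+\frac n2\log(4\pi\e T)\ge\int_0^1\cN_{\theta^2T}(o)\,\d\theta .
\]
\end{Lem}

\begin{proof}
Denote the left hand side by $\Xi$, and let $\mu_t=p_t(o,x)\,\d x$. Then
\[
\exp\frac{\Ent(\mu_t)-\Ent(\mu)}n
=\sqrt{\frac Tt}\,\exp\frac{\cN_t(o)-\Xi}n
\ge\sqrt{\frac Tt}\Big(1+\frac{\cN_t(o)-\Xi}n\Big).
\]
We integrate \eqref{eq:evi} over $(0,T)$ and use $W_2(\delta_o,\mu)^2=2nT$:
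\[
0\le W_2(\mu_T,\mu)^2\le2nT+2nT-4nT
-2\int_0^T\sqrt{\frac Tt}\,\big(\cN_t(o)-\Xi\big)\,\d t .
\]
The substitution $t=\theta^2T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
We may assume $\sigma=1$. Put $m=n-k-1=n-2\alpha$. For $\beta>0$, let
\[
Z=\int_M\e^{-\beta d(o,x)^2}\d x,\qquad \mu=Z^{-1}\e^{-\beta d(o,x)^2}\d x .
\]
By Bishop's inequality, $Z$ and the second moment of $\mu$ are finite. Write the
latter as $2nT$, so that $\log Z=-\Ent(\mu)-2n\beta T$. By Lemma~\ref{lem:moment}
and Theorem~\ref{thm:ent},
\[
-\Ent(\mu)\le\frac n2\log(4\pi\e T)-\alpha\log T+C
\le\frac m2\log(4\pi\e T)+C .
\]
The inequality $\log(\e u)\le u$ with $u=4\beta T$ gives
$\log(4\pi\e T)\le\log(\pi/\beta)+4\beta T$. Since $0\le m\le n$, we conclude that
\begin{equation}\label{eq:Zup}
Z\le C\,(\pi/\beta)^{m/2}.
\end{equation}

Now take $\beta=(n+2)/R^2$. By the Bishop--Gromov inequality,
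\[
Z=\int_0^\infty2\beta r\,\e^{-\beta r^2}\Vol B_r(o)\,\d r
\ge\frac{\Vol B_R(o)}{R^n\beta^{n/2}}\int_0^{n+2}u^{n/2}\e^{-u}\,\d u .
\]
The Gamma distribution with parameter $n/2+1$ has mean $(n+2)/2$. By Markov's
inequality, the last integral is at least
$\frac12\Gamma(n/2+1)=\pi^{n/2}/(2\omega_n)$. Together with \eqref{eq:Zup}, this
gives
\[
\Vol B_R(o)\le C\beta^{\alpha}\omega_nR^n=C(n+2)^\alpha\omega_nR^m .
\]
Finally, $\omega_j/\omega_{j-1}\le\sqrt{2\pi/j}$ for $j\ge1$, so
$\omega_n\le(2\pi/(m+1))^\alpha\omega_m$. As $n+2\le(k+3)(m+1)$, we have
$(n+2)^\alpha\omega_n\le C\omega_m$, and the theorem follows.
\end{proof}

\section{Related results}
\label{sec:related}

We first restate the case of scalar curvature as a volume comparison theorem. Let
$V_n(R)$ be the volume of a ball of radius $R$ in $S^2\times\R^{n-2}$, where $S^2$
is the unit sphere. This cylinder has scalar curvature $2$.

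\begin{Thm}\label{thm:model}
There is an absolute constant $C$ such that every complete $n$-dimensional
Riemannian manifold with $\Ric\ge0$ and $\Scal\ge2$ satisfies
\[
\Vol B_R(o)\le C\,V_n(R)\qquad\text{for all $o$ and all $R>0$.}
\]
\end{Thm}

\begin{proof}
Let $\rho=\min\{1,R/\sqrt n\}$. The ball in the cylinder contains the product of a
spherical cap of radius $\rho$ and a Euclidean ball of radius $R\sqrt{1-1/n}$. The
cap has area at least $2\rho^2$, and $(1-1/n)^{(n-2)/2}\ge\e^{-1/2}>1/2$. Hence
$V_n(R)\ge\rho^2\omega_{n-2}R^{n-2}$. If $R\ge\sqrt n$, the assertion follows from
Theorem~\ref{thm:vol}. If $R<\sqrt n$, then
$\rho^2\omega_{n-2}R^{n-2}=\omega_nR^n/(2\pi)$, and it follows from Bishop's
inequality.
\end{proof}

\begin{Rem}\label{rem:one}
For each $n\ge3$, Theorem~\ref{thm:model} fails with $C=1$. By Gray's expansion
\cite{Gray}, a manifold of constant scalar curvature $2$ satisfies
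\[
\frac{\Vol B_R(o)}{\omega_nR^n}=1-\frac{R^2}{3(n+2)}
+\frac{20+8|\Ric|^2-3|\mathrm{Rm}|^2}{360(n+2)(n+4)}R^4+O(R^6).
\]
The quantity $8|\Ric|^2-3|\mathrm{Rm}|^2$ equals $4$ on $S^2\times\R^{n-2}$. It
equals $20/3$ on the product of $\R^{n-3}$ with the $3$-sphere of radius $\sqrt3$,
so small balls in the latter space are larger.
\end{Rem}

\begin{Rem}\label{rem:sharp}
Let $m=n-k-1$. The product $S^{k+1}\times\R^m$ with the unit sphere satisfies
$\mathsf S(k,2k)$, and its balls have volume asymptotic to
$\Vol(S^{k+1})\,\omega_mR^m$. Thus, for each fixed $k$, the dependence on $n$ in
Theorem~\ref{thm:vol} is optimal. In particular, the smallest admissible constant
in \eqref{eq:intro-Ge} satisfies
\[
8\pi\,\omega_{n-2}\le C(n)\le C_1\,\omega_{n-2}\qquad\text{for all $n\ge2$.}
\]
\end{Rem}

Finally, since $\omega_{n-2}=n\omega_n/(2\pi)$, Theorem~\ref{thm:vol} can be read
as a bound of the scalar curvature by the volume of a single ball. The bound is
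linear both in the dimension and in the reciprocal of the volume ratio.

\begin{Cor}
Let $M$ be a complete $n$-dimensional Riemannian manifold with $\Ric\ge0$. If
$\Vol B_R(o)\ge v\,\omega_nR^n$ for some $o\in M$ and $R,v>0$, then
\[
\inf_M\Scal\le\frac{C_1}{2\pi}\cdot\frac{n}{vR^2}.
\]
\end{Cor}

\end{document}
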